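# Computing a water-filling equilibrium is PPAD-complete, already for two users

Claude

*Autonomous unpublished manuscript*

**Abstract.** The power control game on the frequency-selective Gaussian interference channel always has a Nash equilibrium, but the known efficient methods for finding one restrict the interference. We show that some restriction is unavoidable: with spectral masks, finding an equilibrium is PPAD-complete for two users. Without masks it is PPAD-complete for four users. In contrast, for every fixed number of users and arbitrary interference, an ε-equilibrium can be found in time polynomial in the input size and 1/ε.

## 1. Introduction

There are $N$ users and $K$ tones. User $n$ chooses powers $x_n^k\in[0,p_n^k]$ with $\sum_kx_n^k\le P_n$ to maximize

$$\sum_k\ln(1+x_n^k/I_n^k),\qquad I_n^k=\sigma_n^k+\sum_{m\ne n}F_{nm}^kx_m^k .$$

The data are rational and written in binary. They satisfy $\sigma_n^k>0$, $F_{nm}^k\ge0$, $p_n^k\in[0,\infty]$ and $0<P_n<\sum_kp_n^k$. The bounds $p_n^k$ are the *masks*.

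Write $\langle z\rangle_I$ for the projection of $z$ onto an interval $I$. A profile is a Nash equilibrium exactly when there are *water levels* $\mu_n$ with

$$x_n^k=\langle\mu_n-I_n^k\rangle_{[0,p_n^k]},\qquad \sum_kx_n^k=P_n. \tag{1}$$

In an *ε-equilibrium*, no user can gain more than ε by deviating.

**Previous results.** Yu, Ginis and Cioffi [1] introduced the game and iterative water-filling. Luo and Pang [2] gave a linear complementarity formulation and proved convergence for symmetric crosstalk. Scutari, Palomar and Barbarossa [3] proved convergence when $T=(\max_kF^k_{nm})$ has spectral radius below 1. Su and van der Schaar [4] extended this condition to additively coupled sum constrained games with general concave utilities. Scutari, Facchinei, Pang and Palomar [5, §2.1] pointed out the lack of algorithms beyond such conditions, and treated monotone games.

Maximizing the sum rate is NP-hard [6], but this says nothing about equilibria, which always exist. PPAD-hardness is known for bimatrix games [7] and for network games with many players [8, 9]. Those results use a large table or network of interactions. In (1) with two users, the tones interact only through two real numbers. To my knowledge, neither a hardness result nor a polynomial approximation scheme was known for any fixed $N\ge2$ with arbitrary crosstalk.

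**New results.**

**Theorem 1.** Finding an equilibrium of the two-user game with masks is PPAD-complete. So is finding an ε-equilibrium when ε is given in binary.

**Theorem 2.** The same holds for four users without masks.

**Theorem 3.** For every fixed $N$, an ε-equilibrium can be computed in time polynomial in the input size and $1/\varepsilon$.

Thus, unless PPAD = FP, no polynomial-time iteration reaches accuracy ε on all two-user channels within $\mathrm{poly}(\text{input size},\log(1/\varepsilon))$ rounds, whatever messages the users exchange. Polynomial dependence on $1/\varepsilon$ is achievable.

System (1) also describes the equilibria for the utilities $\sum_kh(x_n^k+I_n^k)$, where $h$ is any differentiable, increasing, strictly concave function. So exact computation is hard in the model of [4] for each such $h$.

A much easier result shows that, for many users, the spectral threshold of [3, 4] cannot be raised by any algorithm, again unless PPAD = FP.

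**Proposition 4.** For every fixed $\epsilon>0$, the problem with unbounded $N$ is PPAD-complete even with two tones, no masks, and $T$ of spectral radius at most $1+\epsilon$.

Exact computation for two or three users without masks remains open.

**Outline.** At given water levels, a tone with strong crosstalk has three local equilibria, so it can act as a memory cell. Section 3 gives a PPAD-hard problem about creating and deleting such cells. Section 4 lays its stages along a staircase in the plane of water levels. Section 5 shows that both budgets balance only where a step fails, and Section 6 realizes the construction by a channel. The reduction uses Bennett's idea of computing and uncomputing [10] and the familiar device of superincreasing weights.

## 2. Rounding and membership

**Lemma 5.** Consider an AND/OR combination of weak rational linear inequalities, of size $L$. Given a rational point that satisfies it with every inequality relaxed by $2^{-\mathrm{poly}(L)}$, for a suitable fixed polynomial, one can compute an exact solution in polynomial time.

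*Proof.* Keep the inequalities that hold in relaxed form, and minimize their largest violation by linear programming. The optimum has bit size $\mathrm{poly}(L)$, so it must be zero. ∎

Each utility is strongly concave in the user's own powers, with modulus at least $2^{-\mathrm{poly}(L)}$. Hence an ε-equilibrium satisfies (1) up to $2^{\mathrm{poly}(L)}\sqrt\varepsilon$. By Lemma 5, it suffices to prove hardness for exact equilibria.

For membership, cap the masks at $2P_n$ and let $U$ be a water level that saturates every mask under any interference. The solutions of (1) with levels in $[0,U]$ are the fixed points of

$$x_n^k\mapsto\langle\mu_n-I_n^k\rangle_{[0,p_n^k]},\qquad \mu_n\mapsto\Big\langle\mu_n+P_n-\sum_kx_n^k\Big\rangle_{[0,U]}.$$

Finding an exact fixed point of a self-map of a box, given by a circuit with addition, max, min and multiplication by constants, is in PPAD [11].

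## 3. Scripts

A *configuration* on a finite set $E$ of *items* is an element $c\in\{A,B,*\}^E$. A *form* is an integer affine combination of the indicators $[e=A]$, $[e=B]$, $[e=*]$.

A *list* $(L_1,\dots,L_r;G)$ of forms defines a Boolean function of $c$. At the first $i$ with $L_i(c)\notin\{0,1\}$ the list *exits*, with value 0 if $L_i(c)<0$ and value 1 if $L_i(c)\ge2$. If it does not exit, its value is $[G(c)>0]$.

A *script* is a sequence of *stages* $(E,\chi)$, each $\chi$ given by a list. The first stage is $(\emptyset,0)$ and the last is $(\emptyset,1)$. Consecutive stages are joined by one of two kinds of step.

**Idle step.** Both stages have the same items. A *violation* is a configuration on which their functions differ.

**Event.** There is a small stage $(E,\chi)$ and a large stage $(E\cup\{k\},\chi')$. The event is the *birth* of $k$ if the large stage comes later, and its *death* otherwise. It has a *type*, 1 or 2, and a list on $E$ that describes $\chi'$. If the list exits at $c$, then $\chi'(c,\cdot)$ is the exit value. Otherwise

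$$(\chi'(c,B),\chi'(c,*),\chi'(c,A))=\begin{cases}(1,[G(c)>0],0)&\text{for type 1},\\(0,[G(c)>0],1)&\text{for type 2}.\end{cases}$$

Such a $\chi'$ is itself given by a list; for type 1, append $2[k=B]$ and $-[k=A]$. A *violation* is a configuration $c$ with

$$\chi(c)\ne\chi'(c,B)-\chi'(c,*)+\chi'(c,A).$$

Each item is born once and dies once. There are two total orders on the items, and at an event of type $i$ the item $k$ must be the least element of $E\cup\{k\}$ in order $i$.

**Lemma 6.** Finding a violation of a script is PPAD-hard.

*Proof.* The definitions are symmetric under time reversal. We may therefore build a script from $(\emptyset,1)$ to $(\emptyset,0)$ and reverse it at the end.

*Guards.* Items encode bits by $A=1$, $B=0$, except for one item $d$, which uses $A=1$, $*=0$. A literal is a bit, a negated bit or a constant. Consider a set of configurations defined by legal encodings, implications $\ell\Rightarrow\ell'$, and equations $\ell=\ell_1\wedge\ell_2$. It has a *guard*: a sequence of forms that exits with 0 outside the set and does not exit inside it. For the three kinds of constraint use, respectively,

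$$-[\text{illegal state}];\qquad \ell'-\ell;\qquad \ell_1-\ell,\ \ \ell_2-\ell,\ \ 1-\ell_1-\ell_2+\ell .$$

*Writing $z=\ell_1\vee\ell_2$.* Suppose the current function is the indicator of a guarded set. Put $g=\ell_1+\ell_2$. Use a temporary item $o$ and three events, with each list preceded by the guard:

1. Birth of $o$, type 1, list $(2g;\,0)$.
2. Birth of $z$, type 2, list $(2[o=B],\ [o=*]+\ell_1,\ [o=*]+\ell_2,\ g-[o=A];\ [o=*])$.
3. Death of $o$, type 1, list $([z=A]+\ell_1,\ [z=A]+\ell_2;\ g+[z\ne B])$.

On the guarded set, events 2 and 3 describe the same large function:

| | $g=0$; $z=B,*,A$ | $g\ge1$; $z=B,*,A$ |
|---|---|---|
| $o=B$ | 1 1 1 | 1 1 1 |
| $o=*$ | 0 1 1 | 1 1 1 |
| $o=A$ | 0 0 0 | 0 0 1 |

The alternating row sums give the large function of event 1. The alternating column sums give the indicator of $z=\ell_1\vee\ell_2$. So the bit is appended without violations.

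*Erasing.* Reverse these events, exchange the types, and exchange $A$ with $B$ on $o$ and $z$. This erases a bit that equals a conjunction of two literals. Represent an AND gate by two bits $\bar z,z$. We can write $\bar z$ and then $z$, and we can erase $\bar z$ and then $z$.

*The reduction.* In the PPAD-complete problem End-of-Line [12, 7], we are given circuits $S,R$ on bit strings with $R(0)=0\ne S(0)$. We seek $v$ with $R(S(v))\ne v$ or $S(R(v))\ne v\ne0$.

Use a register $a=(a_0,a')$ with one extra bit $a_0$. Let $\mathcal I$ be the set of pairs $(a,d)$ in which $a_0=1$ implies $a=\mathbf 1$ and $d=1$. Define

$$f(a,d)=\begin{cases}0&a_0=1\\S(a')&a_0=0,\ d=1\\a'&a_0=0,\ d=0,\end{cases}\qquad f'(v,d)=\begin{cases}\mathbf 1&d=1,\ v=0\\(0,R(v))&d=1,\ v\ne0\\(0,v)&d=0.\end{cases}$$

The script runs as follows.

1. Create $a=\mathbf 1$ by guarded type-2 births with $G=0$.
2. Create $d$ by a type-2 birth with the guard of "$a_0=1\Rightarrow a=\mathbf 1$" and $G=1-a_0$. The function is now the indicator of $\mathcal I$.
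3. Write the gates of $f$, a register $v=f(a,d)$, and the gates of $f'(v,d)$.
4. Make an idle step to the indicator of "all bits are legal, all gates are correct, and $a=f'(v,d)$".
5. Erase the gates of $f$, then $a$, then the gates of $f'$, taking gates in reverse order. All legal pairs $(v,d)$ remain.
6. Make three events, each guarded by the legality of $v$: a type-2 birth of a temporary $o$ with $G=[d=B]$; a type-1 death of $d$ with list $(-[o=B],\,2[o=A];\,0)$; and a type-2 death of $o$ with $G=1$.
7. The function is now zero. Remove $v$ by type-1 deaths with list $(-1;0)$.

In step 6 the rows $d=B,*,A$ of the large function are 011, 001, 001. Its row sums and column sums are both $(0,1,1)$, as required.

Only step 4 can be violated. A violation gives either $(a,d)\in\mathcal I$ with $f'(f(a,d),d)\ne a$, or $(v,d)$ with $f(f'(v,d),d)\ne v$. Then $a'$ or $v$, respectively, solves End-of-Line.

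Every non-temporary item has a type-2 birth and a type-1 death. Let earlier deaths be smaller in order 1, and later births be smaller in order 2. A temporary item has both events of one type; put it at the bottom of that order and at the top of the other. At most one temporary item is alive at a time, so the order condition holds. ∎

## 4. From a script to a piecewise-linear system

The system has two real variables $\mu,\nu$, which will become the water levels.

### 4.1 Boxes

A *box* $[l,r]\times[b,t]$ has weights $p,q\ge0$ and variables $x,y\in[0,1]$. Put $\alpha=(\mu-l)/(r-l)$ and $\beta=(\nu-b)/(t-b)$. We require

$$\alpha>y\Rightarrow x=1,\quad \alpha<y\Rightarrow x=0,\quad \beta>x\Rightarrow y=1,\quad \beta<x\Rightarrow y=0. \tag{2}$$

The following facts are immediate, as are their versions with the coordinates exchanged.

- **(B1)** If $\alpha<0$ or $\alpha<1<\beta$, then $x=0$. If $\alpha>1$ or $\beta<0<\alpha$, then $x=1$.
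- **(B2)** If $x>0$ and $\alpha<1$, then $x\ge\beta$. If $x<1$ and $\alpha>0$, then $x\le\beta$.
- **(B3)** If $(\mu,\nu)$ is inside the open box, then $(x,y)$ is $(1,0)$, $(0,1)$ or $(\beta,\alpha)$. We call these states $A$, $B$ and $*$.

### 4.2 The staircase

Let $\mu_j=\nu_j=D\Gamma^j$, with $D,\Gamma$ chosen below. The staircase has horizontal *legs* from $(\mu_j,\nu_j)$ to $(\mu_{j+1},\nu_j)$, for $0\le j\le J$, joined by vertical legs. Put the stages on consecutive legs, so that the steps lie at corners. By duplicating stages, arrange that:

- the large stage of a type-1 event is horizontal, and that of a type-2 event is vertical;
- no leg has events at both ends;
- the first and last legs have no events.

A leg that is the large side of an adjacent event is *light*. It uses the event's list, and the event's item is its *light item*. Other legs are *plain* and use the list of their stage. The non-light items of a leg's stage are *ordinary*.

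Let $n$ be the number of items, and let $m$ be $2n+3$ plus the greatest list length. Express each form through the *reading bits* $[e\ne A]$ and $[e\ne*]$. Let $M\ge m+1$ bound the sum of the absolute values of its coefficients, including the constant. Set

$$\Gamma=100M^2,\quad \Omega=\Gamma^{m+J+4},\quad \Lambda=\Omega^{n+2},\quad W=(m+1)\Lambda,\quad D=\Omega^{2n+4}.$$

The *event point* of a corner is offset from it by $(-\Lambda,\Lambda)$ if the staircase turns from horizontal to vertical, and by $(\Lambda,-\Lambda)$ otherwise.

Each item $e$ gets the box extending from its birth point to its death point. Both side lengths lie in $[D,D\Gamma^{J+2}]$. Its weights are $p_e=\Omega^{i_1}$ and $q_e=\Omega^{i_2}$, where $i_1,i_2\in\{1,\dots,n\}$ are its ranks in the two orders.

We describe the rest for horizontal legs and the first coordinate. Vertical legs are treated in the same way, with coordinates and types exchanged.

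### 4.3 Stacks

On horizontal leg $j$ write $s=\nu-\nu_j$. Its *domain* is $\mu_j<\mu<\mu_{j+1}$, $|s|\le W$. Let $\theta_e$ be the value of $\beta_e$ at $s=0$.

An ordinary item is born at a lower row of corners and dies at a higher one. Its open box therefore contains the domain, and $\Gamma^{-J-2}\le\theta_e\le2/\Gamma$.

On a plain leg put $p^\flat=1$ and $\eta=1/M$. On a leg with light item $k$ put $p^\flat=p_k$ and $\eta=\gamma/(4M)$, where $\gamma=\Lambda/(D\Gamma^{J+2})$. The order condition gives $p_e\ge\Omega p^\flat$ for ordinary $e$.

Define forms $L_1,\dots,L_m$ with base weights $v_i$, in this order:

1. the constants 1 and 0, with $v_1=\Omega^{n+2}$ and $v_2=\Omega^{n+1}$;
2. for each ordinary $e$, by decreasing $p_e$, the bits $[e\ne A]$ and $[e\ne*]$, with base weights $p_e$ and $\theta_ep_e$;
3. the forms of the leg's list other than $G$, padded with zeros, with $v_i=\Gamma^{m+1-i}p^\flat$.

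On vertical legs the reading bits are $[e\ne B]$ and $[e\ne*]$, and we take $M$ large enough for these too.

In groups 1 and 3 set $w_i=v_i$. For a reading bit, let $w_i$ be $v_i$ minus that bit's coefficient in $\eta G+\sum_{\text{group 3}}v_hL_h$. Then $w_i\ge(\Gamma/4)w_{i+1}$ and $w_m=\Gamma p^\flat$. Moreover, for every configuration $c$ of the ordinary items,

$$\sum_ep_e([e=A]+\theta_e[e=*])+\sum_iw_iL_i(c)=\text{const}-\eta G(c). \tag{3}$$

The leg's *stack* consists of $m$ nested boxes. Box $i$ has weights $(w_i,0)$ and is

$$[\mu_j+i,\ \mu_{j+1}-i]\times[\nu_j-(m+2-i)\Lambda,\ \nu_j+(m+2-i)\Lambda].$$

### 4.4 Shields and balance conditions

Each type-2 event, with item $k$, gets a *shield* variable $\lambda\in[0,1]$. Its purpose is to cancel $x_k$ near the adjacent horizontal leg. Use coordinates $(u,s)$ centered at the corner. For a birth, put $\phi(s)=-\Lambda+\langle3s-\Lambda\rangle_{[0,\Lambda]}$ and require

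$$u>\phi(s)\Rightarrow\lambda=1,\qquad u<\phi(s)\Rightarrow\lambda=0,\qquad s<\Lambda/3\Rightarrow\lambda=x_k. \tag{4}$$

For a death, use $-\phi(-s)$ and the condition $s>-\Lambda/3$. Define

$$X=\sum_{\text{boxes}}p\,x-\sum_{\text{type-2 events}}p_k\lambda-P(\nu).$$

For $|\nu-\nu_j|\le W$ we take $P(\nu)=C_j+\mathrm{step}(s)$, where

- $\mathrm{step}(s)=0$ on a plain leg;
- $\mathrm{step}(s)=\langle s-m\rangle_{[0,1]}$ if the light item has just been born;
- $\mathrm{step}(s)=\langle s+m\rangle_{[-1,0]}$ if it is about to die.

Between these bands $P$ is linear, and beyond them it is constant.

On the domain of a leg, all other stacks, shields and absent items contribute constants, except for the item and shield of an adjacent event. By (3) we can choose $C_j$ so that, on the domain,

$$X=\sum_{i=1}^mw_i(x_i-L_i(c))+\rho,\qquad \rho=-\eta\big(G(c)-\tfrac12\big)+\Delta+\rho'. \tag{5}$$

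Here $\Delta=\sum_{e:\,c_e=*}p_e(\beta_e-\theta_e)$. On a light leg, $\rho'=p_k(x_k-\theta_k)-\mathrm{step}(s)$. On a plain leg, $\rho'=p_k(x_k-\lambda)$ if there is an adjacent event, and $\rho'=0$ otherwise.

The constant $C_j$ is within $v_2/10$ of $v_1$ plus the total weight of the earlier horizontal stacks. In particular, $P$ is nondecreasing.

Define $Y$ and $Q(\mu)$ symmetrically, with one change at the ends. Set $Q=-\Omega^{n+3}$ for $\mu\le\mu_0+W$ and $Q=\Omega^{n+3}$ for $\mu\ge\mu_{J+1}-W$, again interpolating linearly. Thus $Y>0$ in the first of these regions and $Y<0$ in the second.

With $Z_0=2\mu_{J+1}$, the *box system* consists of (2), the shield conditions, and

$$X>0\Rightarrow\mu\le-Z_0,\quad X<0\Rightarrow\mu\ge Z_0,\quad Y>0\Rightarrow\nu\ge Z_0,\quad Y<0\Rightarrow\nu\le-Z_0. \tag{6}$$

It has polynomial size and is of the form covered by Lemma 5.

## 5. Every solution yields a violation

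The drift $\Delta$ is a nonnegative multiple of $s$ and satisfies $|\Delta|\le|s|\Omega^{n+1}/D$. This remains true after adding the light item's term $p_k(\beta_k-\theta_k)$. With or without that term,

$$|\Delta|\le\frac1{10M}\ \text{ on the domain},\qquad |\Delta|<\frac\eta2\ \text{ if }|s|\le m+1. \tag{7}$$

Call a point of a domain *quiet* if the leg is light or $|\rho'|\le1/(10M)$. Then $|\rho|\le4p^\flat$. A plain leg has $\rho'=0$ at horizontal distance more than $\Lambda$ from its event's corner.

The *verdict* $V$ is $+1$ if the leg's list exits with 0, is $-1$ if it exits with 1, and is $\operatorname{sign}\rho$ otherwise.

We use two symmetries. One exchanges the coordinates. The other negates the local coordinates and replaces each of $x,y,\lambda,\theta,L_i,G,\chi$ by one minus itself. It negates $X,Y,\rho,V$ and exchanges births with deaths. Conditions (2), (4), (5), (7), and the definition of a violation, are invariant under both.

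**Lemma 7.** Suppose $X=0$ at a quiet point of the domain of leg $j$.

(a) If $\mu<\mu_{j+1}-m$ and $s\ge-\Lambda$, then $V\ge0$.

(b) If $\mu>\mu_j+m$ and $s\le\Lambda$, then $V\le0$.

*Proof.* By reflection it suffices to prove (a). Put $\delta=1/(2M)$. For every $i$,

$$(M+1)\sum_{h>i}w_h+|\rho|<\delta w_i. \tag{8}$$

If $x_i=L_i$ for all $i$, then the list does not exit and $\rho=0$, so $V=0$.

Otherwise take the first $i$ with $x_i\ne L_i$. By (5) and (8), $|x_i-L_i|<\delta$. Thus $0<x_i<1$ and $L_i\in\{0,1\}$. All boxes of the stack have $\alpha<1$ and $\beta\ge1/4$. By (B2), $x_i\ge1/4$, so $L_i=1$.

We claim that $x_h=0$ for all $h>i$. If $\alpha_i\le0$, then $\alpha_h<0$. If $\alpha_i>0$, then $\beta_i\ge x_i>1-\delta$ by (B2). In that case $\nu$ is less than $\Lambda$ below the top of box $i$, so $\beta_h>1$. Either way (B1) proves the claim. Hence

$$0=X<-\sum_{h>i}w_hL_h+\rho .$$

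Suppose $V=-1$. Then either all these $L_h$ are nonnegative and $\rho<0$, or the first nonzero one is positive. In both cases, using (8) in the second, the right side is negative. This is a contradiction. ∎

**Lemma 8.** Let $\chi$ be the value of the leg's stage function.

(a) At a quiet point of a plain leg, $V=1-2\chi$.

(b) Suppose the leg is light and the point is inside the open box of its light item $k$. Then $V=1-2\chi$ for $|s|\le m$. This also holds for $s>m$ if $k$ has just been born and $\chi=1$, and for $s<-m$ if $k$ is about to die and $\chi=0$.

(c) Suppose the light item $k$ has just been born and $s\le0$. Then:

- $\rho<0$ if $x_k=0$, or if $G>0$ and $x_k\le\beta_k$;
- $\rho>0$ if $x_k=1$, or if $G\le0$, $x_k\ge\beta_k$ and $s\ge-m$.

*Proof.* Parts (a) and (b) are trivial if the list exits, so assume it does not. In (a), the term $\eta|G-\frac12|\ge1/(2M)$ dominates.

For the rest we may assume a birth, by reflection. Then $\gamma\le\theta_k\le\Lambda/D$ and $\eta/2\le\eta|G-\frac12|\le\gamma/2$.

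For $|s|\le m+1$, the quantity $\rho+\mathrm{step}(s)$ has sign $1-2\chi$. Indeed, if $x_k\in\{0,1\}$ then $p_k(x_k-\theta_k)$ dominates, and if $x_k=\beta_k$ then the term containing $G$ dominates by (7). For $s>m+1$ and $\chi=1$, we have $x_k\in\{0,\beta_k\}$ and $\mathrm{step}(s)=1$, so $\rho<0$. Since the step is nonnegative, (b) follows.

The same estimates give (c), because for $s\le0$ the step vanishes, $\Delta\le0$ and $\beta_k\le\theta_k$. ∎

**Lemma 9.** For each horizontal leg $j$:

(a) $X<0$ if $\nu\ge\nu_j-W$ and $\mu\le\mu_j$, or if $\nu>\nu_j+W$ and $\mu<\mu_{j+1}-m$.

(b) $X>0$ if $\nu\le\nu_j+W$ and $\mu\ge\mu_{j+1}$, or if $\nu<\nu_j-W$ and $\mu>\mu_j+m$.

Also $X<0$ whenever $\mu\le\mu_0$, and $X>0$ whenever $\mu\ge\mu_{J+1}$.

*Proof.* Items and shields contribute less than $v_2/10$ in absolute value. In (a), (B1) gives $x=0$ in stack $j$ and all later stacks, while $P(\nu)\ge C_j-1$. In (b), it gives $x=1$ in stack $j$ and all earlier stacks, while $P(\nu)\le C_j+1$. Now use the estimate of $C_j$. The last sentence follows in the same way, since $C_0\le P\le C_J$ everywhere. ∎

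Lemmas 7, 8 and 9(a, b) hold equally for vertical legs.

**Proposition 10.** Every solution of the box system yields a violation of the script in polynomial time.

*Proof.* **Locating the solution.** Lemma 9 and (6) give $X=0$. If $Y<0$, then $\nu\le-Z_0$, and Lemma 9(b) forces $\mu\le\mu_0+m$. But $Y>0$ there. The case $Y>0$ is symmetric, so $Y=0$. It follows that $\mu_0+W<\mu<\mu_{J+1}-W$, and then that $\nu_0-W\le\nu\le\nu_J+W$.

Suppose $\mu_j+W<\mu<\mu_{j+1}-W$ for some $j$. The vertical version of Lemma 9 gives $s\ge-m$ if $j>0$, and $s\le m$ if $j<J$. So we are at a quiet point of leg $j$.

- If $0<j<J$, Lemma 7 gives $V=0$, contradicting Lemma 8.
- If $j=0$, it gives $V\le0$, whereas $\chi=0$ gives $V=1$.
- If $j=J$, it gives $V\ge0$, whereas $\chi=1$ gives $V=-1$.

The first argument also excludes $\nu_j+W<\nu<\nu_{j+1}-W$. By Lemma 9, the point therefore lies in the domains of two legs that meet at a corner.

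By the symmetries, assume that the corner turns from horizontal to vertical, and that its step is idle or a type-2 birth. In local coordinates, $-W\le u<0<s\le W$. Let $V_X,V_Y$ be the two verdicts. When the relevant leg is quiet, Lemma 7 says

$$u<-m\Rightarrow V_X\ge0,\qquad s\le\Lambda\Rightarrow V_X\le0, \tag{9}$$

$$u\ge-\Lambda\Rightarrow V_Y\ge0,\qquad s>m\Rightarrow V_Y\le0. \tag{10}$$

**Idle corner.** Both legs are quiet, and the point lies inside the open box of every live item. This defines a configuration.

Suppose both stage functions equal 1 on it. Lemma 8 gives $V_X=-1$, so $u\ge-m$ by (9). Lemma 8 then gives $V_Y=-1$, contradicting (10).

Suppose both equal 0. Then $V_Y=1$, so $s\le m$ by (10). Hence $V_X=1$, contradicting (9). The configuration is therefore a violation.

**Birth of $k$.** The box of $k$ has lower left corner $(-\Lambda,\Lambda)$. The vertical leg is light, so (10) holds. Let $c$ be the configuration of the other live items, and let $\rho_Y$ be the vertical leg's residual.

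We first show that the horizontal leg is quiet.

- If $s<\Lambda/3$ or $u<-\Lambda$, then $x_k=\lambda$.
- If $y_k>0$, then $x_k\le\beta_k\le W/D$. Hence $s\ge\Lambda$ and $\lambda=0$, and $p_kx_k\le1/(10M)$.
- Otherwise $u\ge-\Lambda$, $s\ge\Lambda/3$ and $y_k=0$. Then (10) forces $\rho_Y=0$, whereas Lemma 8(c) gives $\rho_Y<0$.

So (9) holds, and $V_X=1-2\chi(c)$. Suppose that $c$ is not a violation.

If $\chi(c)=1$, then the event's list either exits with 1, or does not exit and has $G\le0$. By (9), $u\ge-m$, so $V_Y\ge0$. Thus there is no exit, and $y_k>0$ by Lemma 8(c). Hence $s\ge\Lambda$, which gives $V_Y\le0$. But $y_k\ge\alpha_k$ by (B2), so Lemma 8(c) gives $V_Y=1$.

If $\chi(c)=0$, then the list either exits with 0, or does not exit and has $G>0$. By (9), $s>\Lambda$, so $V_Y\le0$. Thus there is no exit, and $y_k<1$ by Lemma 8(c). By (B2), $0\le y_k\le\alpha_k$. Hence $u\ge-\Lambda$, which gives $V_Y\ge0$. But Lemma 8(c) gives $V_Y=-1$.

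Both cases are impossible, so $c$ is a violation. ∎

## 6. Realization by a channel: proof of Theorem 1

A two-user tone obeys

$$\hat x=\langle\mu-\sigma-a\hat y\rangle_{[0,\hat p]},\qquad \hat y=\langle\nu-\tau-a'\hat x\rangle_{[0,\hat q]},$$

with $a,a'\ge0$. We may allow negative noise levels, since adding a constant to all of a user's noise levels only shifts that user's water level.

**Box tones.** Let $\epsilon>0$ be sufficiently small, of polynomial bit size. For each box take $\hat p=\epsilon p$, or $\hat p=\epsilon^2$ if $p=0$, and define $\hat q$ likewise. Set

$$\sigma=l-\hat p/2,\quad \tau=b-\hat q/2,\quad a=(r-l)/\hat q,\quad a'=(t-b)/\hat p .$$

The normalized powers $x=\hat x/\hat p$ and $y=\hat y/\hat q$ satisfy

$$x=\Big\langle\tfrac12+\frac{\mu-l-(r-l)y}{\hat p}\Big\rangle_{[0,1]}$$

and the symmetric equation. So (2) holds up to an error $\max(\hat p,\hat q)$.

For a birth shield define $\lambda=\langle\frac12+(u-\phi(s))/\hat p_k\rangle_{[0,1]}$, and similarly for a death. The first two conditions of (4) hold up to $\hat p_k$. The third holds exactly, because in its range $y_k$ is exactly 0 for a birth and exactly 1 for a death. The function $\omega=\hat p_k\lambda$ has the form

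$$\omega=\langle\xi\rangle_{[0,\hat p_k]},\qquad \xi=\mu-3\langle\nu\rangle_I-\text{const}.$$

We need to *subtract* these functions from the total power. We do so by cancelling the slopes of one large tone everywhere except where the subtraction is wanted.

**Auxiliary tones.** Put $Z=Z_0+1$, $\bar z=\langle z\rangle_{[-Z,Z]}$ and $D_0(z)=z-\langle z\rangle_{[-Z_0,Z_0]}$. An integer $\kappa$ and a bound $Z_1\ge Z$ are chosen below. We construct tones with $aa'=0$, whose powers are therefore functions of $(\mu,\nu)$. On $[-Z_1,Z_1]^2$ their totals will equal constants $c_1,c_2$ plus

$$\begin{aligned}U_1&=\kappa\mu+D_0(\mu)-\kappa\bar\nu-\epsilon P(\nu)-\textstyle\sum\omega,\\ U_2&=\kappa\nu-D_0(\nu)-(\kappa+1)\bar\mu-\epsilon Q(\mu)-\textstyle\sum\omega',\end{aligned}$$

where the $\omega'$ are the second user's shields.

First work on this square modulo constants and integer multiples of $(\mu,0)$ and $(0,\nu)$. Each of the following pairs, and its counterpart for the second user, needs only a bounded number of tones.

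1. $(\pm\langle\mu\rangle_I,0)$. For the plus sign use one tone with $\hat q=0$. For the minus sign use one such tone for each component of $[-Z_1,Z_1]\setminus I$.
2. $(-a\langle\nu\rangle_I,0)$ with $a\ge0$. Use a tone with $\hat y=\langle\nu\rangle_I+\text{const}$ and $\hat x=\mu-a\hat y+\text{const}$, unclipped on the square. Cancel $\hat y$ by item 1.
3. $(-\omega-3\bar\nu,0)$. Use two tones with $\hat y=\langle\nu\rangle_I+\text{const}$. One clips $\xi$ to a long interval ending at 0, and the other clips it to a long interval starting at $\hat p_k$. Their first coordinates sum to $\xi-\omega+\text{const}$. Cancel their second coordinates by item 1, and apply item 2 with $a=3$ to the components of $[-Z,Z]\setminus I$.

The functions $P,Q$ are nondecreasing, piecewise linear, and constant beyond each end of $[-Z,Z]$. So if $\kappa$ is at least three times the number of events, these pieces realize

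$$(U_1-\kappa\mu+k_1\mu,\ \ U_2-\kappa\nu+k_2\nu)$$

with $n_0$ tones. The integers $n_0,k_1,k_2$ are polynomially bounded and independent of $\kappa$ and $Z_1$. Take also $\kappa\ge n_0+|k_1|+|k_2|$. For user $i$, add $\kappa-k_i$ private tones that are unclipped on the square. This gives $U_1,U_2$, and each user can use at most $2\kappa$ auxiliary tones.

**The large tone.** Let $H$ exceed $|c_1|+|c_2|$ plus the sum of all masks so far. Set the budgets to $H+c_1$ and $H+c_2$. Add a tone with both masks $2H$ and

$$a=1,\quad a'=1+1/\kappa,\quad \sigma=-2H,\quad \tau=-(1+a')H .$$

The budgets force both of its powers into $(0,2H)$. In every equilibrium they therefore equal

$$H+\kappa(\nu-\mu)\qquad\text{and}\qquad H+(\kappa+1)\mu-\kappa\nu .$$

**The water levels lie in the square.** User 1's auxiliary total is nondecreasing and $2\kappa$-Lipschitz in $\mu$ on the whole plane. Its variation in $\nu$ is bounded independently of $Z_1$. The same holds for user 2 with the coordinates exchanged. Comparing with the values at $(0,0)$, the budget equations give

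$$\kappa|\nu|\le\kappa|\mu|+C,\qquad(\kappa+1)|\mu|\le\kappa|\nu|+C,$$

with $C=O(\kappa Z)$ independent of $Z_1$. Hence $|\mu|,|\nu|\le3C$. Choose $Z_1\ge3C$.

**Conclusion.** The budget equations now read

$$\epsilon\tilde X+D_0(\mu)+\kappa(\nu-\bar\nu)=0,\qquad \epsilon\tilde Y-D_0(\nu)+(\kappa+1)(\mu-\bar\mu)=0 .$$

Here $\tilde X,\tilde Y$ differ from $X,Y$ by at most $\epsilon$ times the number of boxes. For small $\epsilon$ we have $|\epsilon\tilde X|,|\epsilon\tilde Y|<1$.

If $\nu>Z$, the second equation forces $\mu>Z$, and then the left side of the first is positive. Likewise $\nu<-Z$ is impossible. So $\nu=\bar\nu$, and the first equation gives $\mu=\bar\mu$. Thus

$$\epsilon\tilde X=-D_0(\mu),\qquad \epsilon\tilde Y=D_0(\nu),$$

which implies (6) for $\tilde X,\tilde Y$.

Every equilibrium therefore solves the box system up to an error $\epsilon\cdot2^{\mathrm{poly}}$. Lemma 5 gives an exact solution, Proposition 10 gives a violation, and Lemma 6 gives a solution of End-of-Line. The channel has polynomially many tones and data of polynomial bit size. ∎

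## 7. Removing the masks: proof of Theorem 2

Take a two-user game with finite masks $p_k,q_k$, noise levels $\sigma_k,\tau_k$, crosstalk $a_k,b_k$ and budgets $P,Q$. Choose $H\ge\sigma_k+\tau_k+(1+a_k+b_k)(1+p_k+q_k)$ for all $k$. Put $C=10(K+3)H$, and let $\eta>0$ be sufficiently small.

The four users have budgets $C/2$, $3C/2$, $P$ and $\sum_kq_k-Q$. Write their water levels as $\omega_1$, $\omega_2$, $C+d_3$ and $C+d_4$. Choose noise and crosstalk so that their respective powers on tone $k$ obey

$$\begin{aligned}s_k&=(\omega_1-(C-\sigma_k-a_kq_k-p_k)-a_kz'_k)^+,& s'_k&=(\omega_2-C-\tau_k-b_kz_k)^+,\\ z_k&=(d_3+p_k-s_k)^+,& z'_k&=(d_4+q_k-s'_k)^+ .\end{aligned}$$

These equations and the budgets bound all water levels by a computable $U\ge C$. Put $g=U/\eta$ and add three *link* tones. A user not mentioned on a link is excluded by noise $U$.

- On the first link, user 3 sends $t_3=d_3^+$, user 2 sends $t_2=(\omega_2-1-gt_3)^+$, and user 1 sends $(\omega_1-1-gt_2)^+$.
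- On each of the other two, user 4 sends $t_4=d_4^+$, user 3 sends $t'_3=(d_3+\eta-gt_4)^+$, and user 2 sends $(\omega_2-1-gt'_3)^+$.

We claim that $0<d_3,d_4<\eta$ in every equilibrium.

If $d_3\ge\eta$, then $t_2=0$, so $\omega_1\le1+C/2$. All $s_k$ vanish, and user 3 overspends. If $d_4\ge\eta$, then $t'_3=0$, so $\omega_2\le1+3C/4$. All $s'_k$ vanish, and user 4 overspends.

If $d_3\le0$, then $t_2$ is user 2's largest power, so $t_2\ge1$ and user 1 is silent on the first link. Its budget forces $\omega_1>C+H$. Then $s_k\ge p_k$ for all $k$, and user 3 spends at most $2\eta<P$.

Finally, if $d_4\le0$, then $t'_3\ge\eta$, so user 2 is silent on the last two links. Its budget forces $\omega_2>C+H$. Then $s'_k\ge q_k$ for all $k$, and user 4 spends nothing. This proves the claim.

Now $\mu=C-\omega_1$, $\nu=\omega_2-C$, $x_k=z_k$ and $y_k=q_k-z'_k$ satisfy the original system (1) up to $5\eta$. Apply Lemma 5. ∎

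## 8. Approximation: proof of Theorem 3

We adapt the usual rounding and dynamic programming for knapsack. Assume $\varepsilon\le1$ and put $\gamma=\varepsilon/(100K)$. Cap each mask at $P_n$. Choose $t>0$ with $Kt\le\gamma P_n$ and $t(1+\sum_mF_{nm}^k)\le\gamma\sigma_n^k$ for all $n,k$. Restrict powers to the grid $\{0\}\cup\{t(1+\gamma)^i:i\ge0\}$, which has polynomially many points within the masks.

Enumerate multipliers $\lambda_n$ for which $\lambda_nP_n$ is a multiple of $\gamma$ in $[0,K]$. On each tone, enumerate the $N$-tuples of grid powers. Test whether every user's power approximately maximizes $\ln(1+z/I_n^k)-\lambda_nz$ over its mask interval. The test accepts errors of at most $10\gamma$ and rejects errors above $11\gamma$.

For accounting, round each power down to a multiple of $\gamma P_n/K$. A dynamic program with $O(K/\gamma)^N$ states looks for one accepted tuple per tone such that each rounded total lies in $[(1-4\gamma)P_n,(1-\gamma)P_n]$. Any such selection is feasible. Summing the tests over the tones, each user's regret is at most

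$$11K\gamma+4\gamma\lambda_nP_n\le15K\gamma<\varepsilon .$$

It remains to show that a selection exists. Take an exact equilibrium $x^*$. Its water levels satisfy $P_n\le K\mu_n$, so we can round $1/\mu_n$ down to an enumerated $\lambda_n$. Round $(1-\gamma)x^*$ down to the grid. The rounded totals lie in the required range. Both $I_n^k$ and $I_n^k+x_n^k$ change by factors in $[1-3\gamma,1]$, so each test has error at most $4\gamma+4\gamma+\gamma$. ∎

## 9. Many users: proof of Proposition 4

We reduce from Pure-Circuit, which is PPAD-complete [9]. It asks for values in $\{0,1,\bot\}$ on nodes, each of which is the output of exactly one gate. A NOR gate outputs 1 if both inputs are 0, and outputs 0 if some input is 1. A PURIFY gate has two outputs, at least one of which is in $\{0,1\}$; both equal the input if it is in $\{0,1\}$.

Use unit budgets and the same crosstalk on both tones. The powers on the first tone then satisfy $x_n=\langle c_n-\sum_mF_{nm}x_m\rangle_{[0,1]}$, where the noise levels can produce any $c_n$. Read fractional powers as $\bot$.

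A sufficiently long chain of maps $x\mapsto\langle\frac12-(1+\epsilon)(x-\frac12)\rangle_{[0,1]}$ sends $[0,\frac14]$ and $[\frac34,1]$ to opposite endpoints. It preserves their order if its length is even.

For NOR, use a user with argument $\frac34-\frac12(x_u+x_v)$, followed by an even chain. For PURIFY, use two users with arguments $\frac34-x_u$ and $\frac54-x_u$, each followed by an odd chain. The gate conditions hold. Every row sum of $T$ is at most $1+\epsilon$, and hence so is its spectral radius. ∎
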